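\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\medskip\noindent\emph{#1.} }{\hfill$\square$\medskip}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Stable many-to-many matchings with contracts\\ in square-root parallel time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider many-to-many markets with $m$ contracts in which agents have responsive preferences and quotas that add up to $n$. We give a deterministic algorithm that, with polynomially many processors, finds the two optimal stable allocations and a partial order representing all stable allocations in time $\sqrt n\,(\log m)^{O(1)}$. For marriage markets with complete lists this is, up to logarithms, the square root of the bound of Feder, Megiddo and Plotkin. The outcome of the vacancy chain dynamic that starts at any envy-free allocation is obtained in the same time. If doctors' choice functions are only substitutable, the problem is P-complete.
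\end{abstract}

\section{Introduction}

A market that has lost its stability regains it through vacancy chains: filling one position opens another. Blum et al.\ (1997) model this process. Wu and Roth (2018) describe it as the iteration of a Tarski operator on the lattice of envy-free matchings, and Bonifacio et al.\ (2022) extend that description to many-to-many markets with contracts. Like deferred acceptance, the process is sequential, since each offer waits for the previous one. With $n$ agents, deferred acceptance can need a number of rounds of order $n^2$.

In this paper, we ask how much of this waiting is needed to determine the outcome. This is the question of the parallel complexity of stable matching, which is among the open problems of Gusfield and Irving (1989). To our knowledge, the best published bound is that of Feder et al.\ (2000). Using an interior point method, they solve a one-to-one market with $m$ acceptable pairs in time $\sqrt m\,(\log m)^{O(1)}$ with polynomially many processors. When lists are complete, this is linear in the number of agents.

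We show that time $\sqrt n\,(\log m)^{O(1)}$ suffices, where $n$ is the sum of all quotas. In a marriage market, $n$ is the number of agents. The bound holds for many-to-many markets with arbitrary responsive preferences, and the number of contracts enters only through its logarithm. Since $n\le 2m$, it is never worse than the earlier bound, up to logarithms. The algorithm is deterministic and exact, and it returns a representation of the whole lattice of stable allocations.

The algorithm cuts the history of the market into periods and reconstructs them simultaneously. It rests on three facts. First, one inconsistency between two reconstructed periods can be repaired in polylogarithmic time, however long the chain that it triggers. Second, a state of the market with only $k$ inconsistencies can be found in time about $n/k$. Third, such a state can be forced to lie well inside any prescribed period. Taking $k$ near $\sqrt n$ balances the costs.

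Several ingredients come from earlier work. The description of stable matchings by comparator gates is due to Subramanian (1994) and Mayr and Subramanian (1992). Moore and Machta (2000) evaluate acyclic comparator circuits by moving one token at a time. Our repair step is a counterpart for circuits with cycles, and it uses the cycle popping of Wilson (1996). Smoothing a complementarity condition by a log-sum-exp function goes back to Chen and Mangasarian (1996). Taking Newton steps inside a box is an idea of Cohen et al.\ (2017) and Allen-Zhu et al.\ (2017). Cutting a fractional solution at a threshold recalls Teo and Sethuraman (1998), and our treatment of quotas resembles a gadget of Cechl\'arov\'a and Fleiner (2005).

Another literature finds almost stable matchings in few distributed rounds (Flor\'een et al., 2010; Ostrovsky and Rosenbaum, 2015; Chang and Chatterjee, 2026). For unbounded lists, its error is a fraction of the number of pairs. Our second fact needs an error that is a fraction of the number of positions.

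Section 2 describes the model. Section 3 develops the three facts, states the main theorem, and applies it to re-equilibration. Section 4 concludes. The proofs are in the Appendix.

\section{Model and preliminaries}

A market has a set of \emph{doctors} $D$, a set of \emph{hospitals} $H$, and a set $X$ of $m$ \emph{contracts}. Contract $x$ names a doctor $x_D$ and a hospital $x_H$. For $Y\subseteq X$, we write $Y_a$ for the contracts of $Y$ that name agent $a$. Contracts that are unacceptable to either party are deleted in advance. Each agent $a$ has a strict ranking of $X_a$ and a quota $q_a$ with $1\le q_a\le|X_a|$. The choice $C_a(Y)$ consists of the $q_a$ best contracts of $Y_a$, or of all of them if there are fewer. Let
\[ n=\sum_{a\in D\cup H}q_a . \]

An \textbf{allocation} is a set $Y\subseteq X$ with $|Y_a|\le q_a$ for each agent $a$. It is \textbf{stable} if each $x\notin Y$ names an agent $a$ who ranks $q_a$ contracts of $Y$ above $x$. It is \textbf{envy-free} if no $x\notin Y$ with $x\in C_{x_D}(Y\cup\{x\})$ is ranked by $x_H$ above a contract of $Y_{x_H}$. Following Blair (1988), write $Y\succeq_D Y'$ if $C_d(Y\cup Y')=Y_d$ for each doctor $d$, and define $\succeq_H$ likewise. The greatest stable allocations under these orders are $Y^D$ and $Y^H$.

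We let a pair sign several contracts. If each pair has at most one contract, or if each doctor has quota one, this cannot happen, and the market belongs to the model of Bonifacio et al.\ (2022).

Throughout, \textbf{time} means time on a deterministic parallel random access machine with $m^{O(1)}$ processors, and $\Ot$ hides powers of $\log m$. A \textbf{round} is a computation that takes time $\Ot(1)$. Sorting, graph reachability, and solving a rational linear system (Csanky, 1976) each take one round. So does evaluating $\exp$ or $\ln$ to $O(\log m)$ digits. All auxiliary objects below have size $m^{O(1)}$.

\section{Results}

We first translate the market into a routing problem and show how to repair its partial solutions. We then construct such solutions and state the main theorem. The last subsection returns to vacancy chains.

\subsection{Circuits and histories}

A \textbf{circuit} consists of gates and arcs, and it may have cycles. Each gate has two entering arcs and two leaving arcs, the \emph{upper} one and the \emph{lower} one. An arc that leaves no gate is an \emph{input}, and an arc that enters no gate is an \emph{output}. Each input $e$ has a given bit $p_e$.

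A \textbf{configuration} $b$ assigns a bit to each arc. Define $\hat b$ as follows. On inputs, $\hat b=p$. On the upper and lower arcs leaving a gate, $\hat b$ is respectively the maximum and the minimum of $b$ on the entering arcs. An arc with $b_e\ne\hat b_e$ is a \textbf{defect}, and $b$ is \textbf{exact} if it has no defect. Since $b\mapsto\hat b$ is monotone, exact configurations exist.

\begin{definition}
A \textbf{market circuit} is a circuit whose arcs are partitioned into:
\begin{enumerate}[(i)]
\item \textbf{doctor lists}, paths from an input to an output that leave each gate by the lower arc;
\item \textbf{hospital lists}, paths from an input to an output that leave each gate by the upper arc;
\item \textbf{brokers}, cycles that leave some consecutive gates by the upper arc and their remaining gates by the lower arc.
\end{enumerate}
Each gate must lie on at least one list.
\end{definition}

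The circuit of a market is built as follows. Each agent $a$ has $q_a$ lists, and each of them has one gate for each contract of $X_a$, from best to worst. Each contract $x$ has a broker. It crosses the lists of $x_D$ in a fixed order, and then the lists of $x_H$ in a fixed order. Doctor lists have input $1$ and hospital lists have input $0$. This circuit has $n$ lists.

A \textbf{network} is a directed multigraph in which the arcs leaving each vertex are linearly ordered. Any set $S$ of its arcs is again a network. The set $S$ is \textbf{initial} if, with each arc, it contains the earlier arcs that leave the same vertex. Let $\partial S(v)$ be the number of arcs of $S$ entering $v$ minus the number leaving $v$. We say that $S$ is \textbf{balanced} at $v$ if $\partial S(v)=0$, and balanced if this holds everywhere. Its \emph{imbalance} is $\iota(S)=\sum_v\max\{\partial S(v),0\}$. A \emph{trail} is a walk without repeated arcs. It is \emph{closed} if it ends where it starts and \emph{open} otherwise.

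\begin{definition}
A \textbf{history} of a network is a sequence of trails that uses each arc once and uses the arcs leaving each vertex in their order. It is \textbf{closed} if all its trails are closed.
\end{definition}

\begin{example}
Take arcs $e_1\colon u\to v$, $e_2\colon v\to u$, $e_3\colon v\to w$ and $e_4\colon w\to v$, with $e_2$ before $e_3$. Then $(e_1)(e_4e_2)(e_3)$ is a history with three open trails. Both $(e_1e_2)(e_3e_4)$ and $(e_4e_2e_1e_3)$ are closed histories.
\end{example}

We turn the circuit of the market into a balanced network $\cN$. Add a \emph{root} that all inputs leave and all outputs enter. At the root, doctors' inputs precede hospitals' inputs. At each gate, the upper arc precedes the lower one. Finally, subdivide the two arcs of each broker that separate its gates on doctor lists from its gates on hospital lists. The new vertices are called \emph{turns}.

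\begin{proposition}\label{p:read}
From a closed history of $\cN$, one round yields $Y^D$, $Y^H$, and a partially ordered set whose order ideals are in bijection with the stable allocations. The allocation of a given ideal is computed in one round.
\end{proposition}

The ordered set is the poset of rotations, introduced for marriage markets by Irving and Leather (1986). The next result says that an unnecessary open trail costs one round to remove, whatever its length.

\begin{proposition}\label{p:merge}
Let $B$ be a network with $N$ arcs. A history of $B$ with at most $2\iota(B)$ open trails can be computed:
\begin{enumerate}[(i)]
\item in $O(1+k+\iota(B))$ rounds, from a history with $k$ open trails;
\item in time $\Ot(N/K+K+\iota(B))$ from scratch, for any integer $K\ge1$.
\end{enumerate}
\end{proposition}

\subsection{Configurations with few defects}

Part (ii) above gives time $\Ot(\sqrt N)$, which depends on the length of the lists. The following result removes that dependence at the price of some defects.

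\begin{proposition}\label{p:approx}
Given a market circuit with $\nu$ lists, any input bits, and $k\ge1$, a configuration with at most $k$ defects can be computed in time $\Ot(1+\nu/k)$.
\end{proposition}

The proof solves a smoothed version of the circuit and uses the solution to discard about half of the contracts. It repeats this until only $O(\nu)$ contracts remain.

\subsection{Splitting a history}

Few defects are not enough by themselves. In a circuit with cycles, repairing one defect may release a long sequence of rotations that the configuration does not reveal. Proposition \ref{p:merge} handles such a sequence only if a whole history is known. We therefore need states spread along the entire history.

A \textbf{piece} $(B,R)$ of $\cN$ consists of a set $R$ of vertices, called \emph{terminals}, and a set of arcs $B=S^+\setminus S^-$. Here $R$ contains the root, and $S^-\subseteq S^+$ are initial sets that are balanced at all non-terminals. A \emph{gate of the piece} is a non-terminal entered by two arcs of $B$.

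\begin{proposition}\label{p:split}
There is a constant $C$ with the following property. Let $(B,R)$ be a piece with $g$ gates, let $K\ge C$ be an integer, and put $\nu=5n+13|R|+K$. If $g\ge C\nu$, then in time $\Ot(\nu/K)$ one can compute an initial subset $S$ of $B$ and a set $R'\supseteq R$ with $|R'\setminus R|=O(K)$, such that $(S,R')$ and $(B\setminus S,R')$ are pieces with at most $0.99g$ gates each.
\end{proposition}

Splitting recursively and then merging gives our main result.

\begin{theorem}\label{t:main}
In every market, the allocations $Y^D$ and $Y^H$, and a partially ordered set whose order ideals are in bijection with the stable allocations, can be computed in time $\Ot(\sqrt n)$.
\end{theorem}

\subsection{Re-equilibration}

In the vacancy chain dynamic of Bonifacio et al.\ (2022), each hospital offers its best blocking contract, doctors choose, and the step is repeated. Their Theorem 4 assumes that doctors' choice functions are substitutable, are consistent, and satisfy the law of aggregate demand. It states that the dynamic leads from an envy-free allocation $Y$ to the allocation that gives $C_d(Y\cup Y^H)$ to each doctor $d$. Our choice functions satisfy these assumptions, so Theorem \ref{t:main} has the following consequence.

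\begin{corollary}
Suppose that each pair has at most one contract, or that each doctor has quota one. The stable allocation reached by the vacancy chain dynamic from any envy-free allocation can be computed in time $\Ot(\sqrt n)$.
\end{corollary}

Substitutability alone is unlikely to allow such a speedup, because it permits a doctor to turn one offer into two rejections. The next observation is elementary and may be folklore.

\begin{proposition}\label{p:hard}
Let hospitals have quota one, and let doctors have substitutable and consistent choice functions over at most four contracts each. Deciding whether a given contract belongs to $Y^H$ is P-complete, even if the stable allocation is unique.
\end{proposition}

The reduction has linear size. Hence extending Theorem \ref{t:main} to these markets would evaluate every Boolean circuit of size $m$ in time $\Ot(\sqrt m)$.

\section{Concluding remarks}

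With responsive preferences, the outcome of a vacancy chain can be found far faster than the chain unfolds. Our result concerns parallel time only: the number of processors is polynomial but large, and the algorithm is centralized.

We do not show that stable matching can be solved in polylogarithmic time. Cook et al.\ (2014) conjecture that it cannot. It also remains open whether Theorem \ref{t:main} holds for all substitutable choice functions that satisfy the law of aggregate demand.

\section*{Appendix}

The first lemma is needed for Propositions \ref{p:read} and \ref{p:merge}. The \emph{run} from a vertex $v$ is the trail that starts at $v$ and takes the first unused leaving arc for as long as there is one. In a balanced network, every run is closed.

\begin{lemma}\label{l:run}
Given a closed history of a network, one round yields:
\begin{enumerate}[(i)]
\item a closed history that consists of simple cycles;
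\item for any vertex $v$, a closed history whose first trail is the run from $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Traverse each trail, erase each cycle as soon as it closes, and list the cycles in order of erasure. An arc leaving a vertex is erased before the next arc leaving that vertex is traversed, so the list is a history. The path that is unerased after $t$ steps is obtained by following, from the start, the last exit taken from each vertex during those steps, until the current vertex is reached. These paths, and hence the erasure times, can be computed for all $t$ in parallel.

(ii) Let $A$ be balanced and let $S\subseteq A$ be balanced and initial. Let $e_1\cdots e_l$ be the run from $v$ in $A\setminus S$, with vertices $v_0,\dots,v_l$. Then the run from $v$ in $A$ is
\begin{equation}\label{e:run}
E_0\,e_1E_1\cdots e_lE_l,
\end{equation}
where $E_i$ is the run from $v_i$ in $S\setminus(E_0\cup\dots\cup E_{i-1})$. Indeed, by induction the unused part of $S$ is balanced when the walk reaches $v_i$. The walk prefers arcs of $S$, so it follows $E_i$, returns to $v_i$, and only then takes $e_{i+1}$.

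In particular, deleting a balanced initial set from a run gives the run in the remaining network. Applied within $S$, this shows that $E_i$ is the run from $v_i$ in $S$ with the arcs already used deleted. So \eqref{e:run} is computed in one round from the runs in $S$ and in $A\setminus S$, by insertion and deletion of repeated arcs.

Runs in a simple cycle are immediate. Combining the cycles of (i) along a balanced binary tree therefore gives all runs in the network. Finally, list the run from $v$, then the runs from all other vertices, and delete repeated arcs. Each trail so obtained is a run in the network that remains, so the result is a closed history.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:read}]

\step{Step 1: exact configurations and stable allocations.} Consider an exact configuration of the circuit of the market. For a contract $x$, let $s_x$ be the bit with which its broker reaches the doctor's lists, and let $t_x$ be the bit with which it reaches the hospital's lists. Then $s_x\le t_x$. Put $Y=\{x:s_x=0,\ t_x=1\}$.

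A broker that arrives with $0$ takes the bit of the first doctor list that still carries $1$, if there is one. A broker that arrives with $1$ gives its bit to the first hospital list that still carries $0$, if there is one. Hence the $i$th list of an agent changes its bit at the agent's $i$th best contract in $Y$ and nowhere else, and $Y$ is an allocation. If $s_x=t_x=0$, then $x_D$ fills her quota with better contracts. If $s_x=t_x=1$, then $x_H$ does. So $Y$ is stable.

Conversely, a stable $Y$ arises in this way. Set $t_x=1$ exactly when $x_D$ has fewer than $q_{x_D}$ better contracts in $Y$, and set $s_x=1$ exactly when $t_x=1$ and $x\notin Y$. Note that $Y$ and the bits on the lists determine each other.

Let $b\le b'$ be exact, with allocations $Y$ and $Y'$. Then each hospital's $i$th best contract is at least as good in $Y'$ as in $Y$. If $x\in Y'\setminus Y$, the hospital $x_H$ cannot fill its quota in $Y$ with better contracts, since it would then do so in $Y'$. By stability $x_D$ does. Thus $Y\succeq_D Y'$, and symmetrically $Y'\succeq_H Y$. So the least and the greatest exact configurations give $Y^D$ and $Y^H$.

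\step{Step 2: ideals.} Exact configurations are the balanced initial sets of $\cN$ whose arcs leaving the root are exactly the doctors' inputs. Take a history of simple cycles $Z_1,\dots,Z_r$. Order them by the transitive closure of the relation ``$i<j$ and $Z_i$ shares a vertex with $Z_j$''. The union of an ideal is balanced and initial.

Conversely, let $S$ be balanced and initial. The cycle $Z_1$ consists of first arcs, so if $S$ contains one of them, it contains the next, and hence all. Deleting $Z_1$ and using induction shows that $S$ is a union of cycles. They form an ideal because $S$ is initial.

Let $I^-$ be the ideal generated by the cycles that contain a doctor's input. Let $I^+$ be the largest ideal with no cycle that contains a hospital's input. Exact configurations are the ideals between $I^-$ and $I^+$, so these two give $Y^D$ and $Y^H$. Let $P$ be the set of cycles in $I^+\setminus I^-$ that contain an arc of a list. The ideals of $P$ are the intersections with $P$ of the ideals between $I^-$ and $I^+$. Such an intersection and the bits on the lists determine each other. Hence $P$ is the required ordered set. All these computations reduce to reachability.
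\end{proof}

\begin{proof}[Proof of Proposition \ref{p:merge}]
Suppose first that $B$ is balanced.

(i) We remove one open trail in one round. Let $W_i$ be the first open trail, and let it end at $v$. By balance, a later open trail $W_j$ starts at $v$. Let $B'$ be the network formed by $W_{i+1},\dots,W_j$, and let $k'$ of these trails be open. Add a vertex $\rho$, and close each of these $k'$ trails by an arc from $\rho$ to its start and an arc from its end to $\rho$. Order the leaving arcs at each vertex as they appear in the resulting sequence. This gives a closed history, and the last arc leaving $\rho$ enters $v$.

By Lemma \ref{l:run}, compute a closed history whose first trail is the run from $v$. This run uses all arcs leaving $v$, hence all arcs entering $v$, and hence all arcs at $\rho$. Deleting the arcs at $\rho$ cuts it into $k'+1$ trails. The first starts at $v$, and the last starts and ends at $v$. Replace $W_{i+1},\dots,W_j$ by this history of $B'$, and join its first trail to $W_i$. The number of open trails has decreased.

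(ii) We build initial sets $\emptyset=S_0\subset S_1\subset\dots\subset S_T=B$ with $\iota(S_t)\le K$. At each vertex $v$ with $\partial S_t(v)>0$, add the next $\partial S_t(v)$ leaving arcs, which exist because $B$ is balanced. Then add further arcs, keeping the set initial, until $K$ arcs have been added or none is left. Positive values of $\partial S_{t+1}$ come only from the added arcs, so $\iota(S_{t+1})\le K$. This takes $T=\lceil N/K\rceil$ rounds.

Each $S_{t+1}\setminus S_t$ has a history of at most $K$ one-arc trails, and each $S_t\setminus S_{t'}$ has imbalance at most $2K$. Concatenate these histories along a balanced binary tree, applying (i) at each node.

It remains to treat an unbalanced $B$, which is also needed at these nodes. Balance it by adding a vertex with $\iota(B)$ entering arcs and $\iota(B)$ leaving arcs, placed last in the orders. For (i), append the new arcs to the history as one-arc trails. Compute a closed history and delete the new arcs. A closed trail that visits the new vertex $r\ge1$ times breaks into at most $2r$ trails, so at most $2\iota(B)$ open trails result.
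\end{proof}

We next introduce the smoothing used for Propositions \ref{p:approx} and \ref{p:split}. Fix a market circuit with at most $M$ arcs and $\nu$ lists. Fix an integer $L\ge1$ and a rational $\gamma\in(0,1/2]$, with $L$ and $1/\gamma$ at most $m^{O(1)}$. Put
\[ c=\ln(2M^2/\gamma)=O(\log m). \]
For $\alpha\in[0,1)$ consider the following equations. On inputs, $y_e=Lp_e$. If the arcs entering a gate have values $y'$ and $y''$, its upper and lower leaving arcs have $y_e=\alpha u_e$, where respectively
\[ u_e=\ln\bigl(\exp y'+\exp y''\bigr),\qquad u_e=-\ln\bigl(\exp(-y')+\exp(-y'')\bigr). \]
These two numbers add up to $y'+y''$. The first exceeds $\max\{y',y''\}$ and the second is below $\min\{y',y''\}$. The equations define a monotone $\alpha$-contraction in the maximum norm. So they have a unique solution $y^\alpha$, which is nondecreasing in $p$. Outside the next lemma, $y$ and $u$ refer to $\alpha=1-\gamma$. Sums involving $u$ range over the arcs that are not inputs.

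\begin{lemma}\label{l:smooth}
(i) For $\alpha\le1-\gamma$, all values $y^\alpha_e$ and $u^\alpha_e$ lie in $[-c,L+c]$.

(ii) A vector $\tilde y$ within $1/100$ of $y^{1-\gamma}$ in the maximum norm can be computed in time $\Ot(L)$.
\end{lemma}

\begin{proof}
(i) Values on doctor lists are at most $L$, and values on hospital lists are at least $0$. Let $u^*$ be the largest value of $u$ on a broker, and suppose $u^*\ge1$. Along the broker, $\max\{\exp y,1\}$ grows by at most $\exp L$ at each gate. Going once around gives $\exp u^*\le\exp(\alpha u^*)+M\exp L$. Since $1-\exp(-\gamma)\ge\gamma/2$, we get $u^*\le L+\ln(2M/\gamma)$. Along a hospital list, $\exp u$ is therefore at most $M\cdot(2M/\gamma)\exp L$. The lower bounds follow in the same way from $\exp(-y)$, with $0$ in place of $L$.

(ii) For $\alpha<\alpha'\le1-\gamma$, the contraction property and (i) give
\[ \|y^{\alpha'}-y^\alpha\|_\infty\le(\alpha'-\alpha)(L+c)/(1-\alpha'). \]
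So we can go from $\alpha=0$ to $\alpha=1-\gamma$ in $O((L+c)\log(1/\gamma))$ steps, each moving the solution by at most $1/30$. It suffices to improve an error of $1/20$ to an error of $1/100$ in one round.

Let $z^0$ be within $1/20$ of $y=y^\alpha$. At a gate, let $s$ and $t$ be the sum and the difference of the entering values. The leaving values have sum $\alpha s$ and difference $\alpha\varphi(t)$, where $\varphi(t)=2\ln(2\cosh(t/2))$. We have $\varphi'(t)=\tanh(t/2)$, $\varphi''=(1-\varphi'^2)/2$ and $|(\ln\varphi'')'|\le1$.

Let $t^0=t(z^0)$ and $J=[t^0-1/10,\,t^0+1/10]$, so that $t(y)\in J$. Choose a rational $\sigma$ with $|\sigma|\le|\varphi'(t^0)|$ and $|\sigma-\varphi'(t^0)|\le\gamma/25$. Put $w=1-\alpha^2\sigma^2$. Then $w\ge\gamma$ and $w\ge1-\varphi'(t^0)^2$, so on $J$
\[ |\varphi'-\sigma|\le\tfrac1{20}\exp(0.1)\,w+\tfrac1{25}w\le w/10 . \]
Let $r(t)=\varphi(t)-\sigma t$ on $J$, and extend $r$ by constants outside $J$. Then $r$ is $(w/10)$-Lipschitz.

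Given $z$, define $z'$ by replacing $\varphi(t(z'))$ with $\sigma t(z')+r(t(z))$ in the equation of each gate. This is a linear system whose linear part is $\alpha$ times a substochastic matrix, so it has a unique solution. The vector $y$ is a fixed point of $z\mapsto z'$. Put $\Delta=z-y$, $\Delta'=z'-y$, and $\eta=r(t(z))-r(t(y))$ at each gate. Since $\Delta'$ vanishes on inputs, its sum of squares over entering arcs is at most that over leaving arcs. That is,
\[ \sum\bigl(s(\Delta')^2+t(\Delta')^2\bigr)\le\alpha^2\sum\bigl(s(\Delta')^2+(\sigma t(\Delta')+\eta)^2\bigr), \]
where the sums range over gates. Define $\|\Delta\|^2=\sum\bigl((1-\alpha^2)s(\Delta)^2+w\,t(\Delta)^2\bigr)$. As $|\eta|\le w|t(\Delta)|/10$, we obtain
\[ \|\Delta'\|^2\le\sum\bigl(2|t(\Delta')||\eta|+\eta^2\bigr)\le\tfrac15\|\Delta'\|\|\Delta\|+\tfrac1{100}\|\Delta\|^2 . \]
Hence $\|\Delta'\|\le\|\Delta\|/4$. On the arcs that enter gates, this norm is within a factor $m^{O(1)}$ of the maximum norm, and the values of outputs are computed from those arcs. So $O(\log m)$ iterations suffice. An error $\epsilon$ in evaluating $r$ moves $z'$ by at most $\epsilon/\gamma$, so $O(\log m)$ digits suffice as well.
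\end{proof}

\begin{lemma}\label{l:ineq}
(i) For each configuration $b$ and each $\theta\in[0,1]$,
\[ \sum_e(b_e-\hat b_e)(y_e-\theta L)\le\nu c+\gamma\sum_e u_e(\hat b_e-1+\theta). \]

(ii) Two configurations with $k$ and $k'$ defects differ on at most $k+k'$ outputs.
\end{lemma}

\begin{proof}
(i) Let $\ell(\beta,z)=\theta L\beta+(1-\theta)z-\beta z$. At a gate, the sums of $\hat b$ and $u$ over leaving arcs equal the sums of $b$ and $y$ over entering arcs. The sum of $\hat b_eu_e$ over leaving arcs is at least the sum of $b_ey_e$ over entering arcs. So the sum of $\ell(\hat b_e,u_e)$ over leaving arcs is at most the sum of $\ell(b_e,y_e)$ over entering arcs. On each of the $\nu$ outputs, $\ell(b_e,y_e)\ge-c$ by Lemma \ref{l:smooth}. Therefore
\[ \sum_e\ell(b_e,y_e)\ge\sum_e\ell(\hat b_e,u_e)-\nu c . \]
To conclude, use $\ell(b_e,y_e)=\ell(\hat b_e,y_e)-(b_e-\hat b_e)(y_e-\theta L)$. On inputs $\ell(\hat b_e,y_e)=0$, and on other arcs $\ell(\hat b_e,y_e)=\ell(\hat b_e,u_e)+\gamma u_e(\hat b_e-1+\theta)$.

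(ii) A gate does not increase Hamming distance. So the number of arcs on which $\hat b$ and $\hat b'$ differ is at most the number of non-outputs on which $b$ and $b'$ differ. Moreover, $b$ and $b'$ differ on at most $k+k'$ more arcs than $\hat b$ and $\hat b'$ do.
\end{proof}

To \emph{truncate} a doctor list at an arc $e$, delete the gates that follow $e$ on the list, so that $e$ becomes its output. The other path through each deleted gate is spliced. After truncating doctor lists, we also delete each broker that no longer crosses a doctor list, together with its gates.

A configuration of the truncated circuit \emph{lifts} to the original one. Put $0$ on $e$, on the rest of its list and on deleted brokers, and copy bits along spliced arcs. Each deleted gate then receives $0$ on its lower path and creates no defect. So a new defect can appear only at a truncation arc that carried $1$. We call such a list an \emph{exit}. Hospital lists are truncated symmetrically, with $0$ and $1$ interchanged.

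An \emph{item} of a market circuit is a broker or a gate that lies on two lists.

\begin{lemma}\label{l:sparse}
Let $\cC$ be a market circuit with $\nu$ lists, and let $d\ge m^{-O(1)}$. In time $\Ot(1+\nu/d)$, successive truncations produce a market circuit with at most $13\nu$ items. Each of its configurations with $k$ defects lifts to a configuration of $\cC$ with $O((k+d)\log^2m)$ defects.
\end{lemma}

\begin{proof}
Take $\gamma=1/(ML)$, and choose $L=\Ot(1+\nu/d)$ with $L\ge\max\{48,c\}$ and $4(\nu c+2)/L\le d$. Note that $\gamma M(L+c)\le2$. Compute $\tilde y$ and consider two options.
\begin{enumerate}[(A)]
\item Truncate each doctor list at its first arc with $\tilde y_e\le2L/3$, if there is one.
\item Truncate each hospital list at its first arc with $\tilde y_e\ge L/3$, if there is one.
\end{enumerate}

\step{Step 1: at most $12\nu$ items survive both options.} The \emph{drop} at a gate of a doctor list is the entering value $y$ on that list minus the leaving value $u$. It is positive, and it equals the rise on the other path. Summing along lists, all drops add up to at most $\nu(L+c)+2\le3\nu L$.

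A gate on two lists that survives both options has entering values above $2L/3-1$ and below $L/3+1$. So its drop is at least $L/4$. A broker that survives both has an arc with $u>2L/3-1$ and an arc with $u<L/3+1$. Discounting changes its values by at most $2$ in total, so the drops at its gates add up to at least $L/3-4\ge L/4$. Distinct items use distinct gates, which proves the claim.

Thus the better option reduces the number of items from $I$ to at most $I/2+6\nu$. Repeating, with a new $\tilde y$ each time, gives circuits $\cC=\cC_0,\dots,\cC_s$, where $s=O(\log m)$ and $\cC_s$ has at most $13\nu$ items.

\step{Step 2: an exact configuration of $\cC_{i+1}$ has at most $d$ exits.} Lift it to $\cC_i$, where its defects are exactly its exits. Apply Lemma \ref{l:ineq} (i), with $\theta=1$ under (A) and $\theta=0$ under (B). Each exit contributes at least $L/3-1\ge L/4$ to the left side, and the right side is at most $\nu c+2$.

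\step{Step 3: errors add up.} By Lemma \ref{l:ineq} (ii), all exact configurations of $\cC_i$ have the same vector $o_i$ of outputs, indexed by the lists. Lifting changes outputs only at exits. So Step 2 and Lemma \ref{l:ineq} (ii) show that $o_i$ and $o_{i+1}$ differ on at most $2d$ lists.

Take a configuration of $\cC_s$ with $k$ defects and outputs $o$. Then $o$ differs from each $o_i$ on at most $k+2ds$ lists. Lifting changes doctors' outputs only from $1$ to $0$, and hospitals' outputs only from $0$ to $1$. Hence a list that is an exit in the passage from $\cC_{i+1}$ to $\cC_i$ still has its bit from $o$ at that moment. Either it is also an exit for $o_{i+1}$, or $o$ and $o_{i+1}$ differ on it. Each passage therefore adds at most $d+k+2ds$ defects.
\end{proof}

We use the following device twice. Suppose a path changes, at some point, from leaving gates by upper arcs to leaving them by lower arcs, or the reverse. To \emph{open} it there, insert a gate at that point. Prolong the part that ends there by a dummy output, and prolong the part that starts there backward by a dummy input. If the dummy input is $1$ on a doctor list and $0$ on a hospital list, the new gate copies the bit of the first part to the second.

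\begin{proof}[Proof of Proposition \ref{p:approx}]
Apply Lemma \ref{l:sparse}, with $d$ to be chosen. Delete the brokers that cross only one kind of list, which lift without defects as above. Open each of the at most $13\nu$ remaining brokers at its two changes. This gives a market circuit with $O(\nu)$ lists and no brokers. Each of its configurations gives one of the unopened circuit with no more defects, if each opened arc is given the bit of its second part.

Apply Lemma \ref{l:sparse} again. The resulting circuit has $O(\nu)$ gates and arcs. Iterate $b\mapsto\hat b$ on it, starting from $b=0$. The iterates increase, and the defects of each are the bits that change next. So within $O(1+\nu/d)$ rounds some iterate has at most $d$ defects. It lifts to a configuration of the given circuit with $O(d\log^4m)$ defects. Choose $d$ to be a small constant times $k/\log^4m$.
\end{proof}

To prove Proposition \ref{p:split}, we first describe a piece $(B,R)$. A \emph{track} of $\cN$ is a list, or half of a broker from turn to turn. It is upper or lower according to the arcs by which it leaves its gates. A broker is \emph{intact} if it lies in $B$ and contains no terminal. Cut all tracks at the terminals. A \emph{strand} is a nonempty intersection of $B$ with one of the resulting paths, other than a half of an intact broker.

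\begin{lemma}\label{l:piece}
Strands are paths, and there are at most $5n+13|R|$ of them. Each gate of the piece lies on a strand. A non-terminal entered by exactly one arc of $B$ either lies inside a strand or an intact broker, or is a \textbf{link}: the end of a strand and the start of a strand of the opposite kind.
\end{lemma}

\begin{proof}
Let $S$ be $S^-$ or $S^+$, and consider a non-terminal gate of $\cN$. If $S$ contains its lower leaving arc, then $S$ contains both entering arcs. If $S$ contains an entering arc, then it contains the upper leaving arc. So $S$ meets each cut lower track in a prefix and each cut upper track in a suffix. Hence $B$ meets each in a path.

The lists are cut into at most $n+2|R|$ paths, and the brokers that contain a terminal into at most $3|R|$. Any other broker that yields a strand lies partly in $S^-$ or partly in $S^+$. Call that set $S$. The broker enters some gate outside $S$ and leaves it inside $S$. The other path at that gate is then a doctor list that enters inside $S$ and leaves outside $S$. This happens at most once on each cut doctor list. So there are at most $2(n+2|R|)$ such brokers, with at most two strands each. This gives the bound.

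The last two statements hold because each gate of $\cN$ lies on a list, and each non-terminal joins one upper track and one lower track.
\end{proof}

We suppress the non-terminals of degree one in $B$ that are not links, joining their two arcs into one. Intact brokers without gates are set aside, since they can be placed anywhere in a history. A piece with $g$ gates then has $O(g+n+|R|)$ arcs.

\begin{proof}[Proof of Proposition \ref{p:split}]
Put $\delta=1/C$. The constants implied in $O(\cdot)$ below are absolute, and $\delta$ is small relative to them. We may assume that at least half of the gates lie on lower strands. Otherwise, reverse the order at every vertex of $B$. This exchanges upper and lower, preserves the structure given by Lemma \ref{l:piece}, and exchanges initial sets with their complements.

\step{Step 1: a market circuit.} Detach the arcs of $B$ from the terminals, and open each link, so that it becomes a gate. Lower strands become doctor lists and upper strands become hospital lists. There are now $g'$ gates, with $g\le g'\le g+\nu$, and at least half lie on doctor lists. Cut at most $K$ arcs of doctor lists, each into an output and an input, so that no doctor list has more than $2g'/K$ gates. The result is a market circuit with at most $2\nu$ lists.

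Take $\gamma=K/g'$ and $L=\lceil\nu c/(\delta K)\rceil=\Ot(\nu/K)$. Then $c\le\delta L$ and $\nu c\le\delta KL$. For given input bits, put $U=\sum_eu_e/(g'L)$. Since gates preserve sums before discounting,
\begin{equation}\label{e:cons}
\sum_{\text{inputs}}y_e-\sum_{\text{outputs}}y_e=\gamma\sum_eu_e=KLU .
\end{equation}

\step{Step 2: input bits with $U=1/20+O(\delta)$.} Start with bit $1$ on the dummy inputs of doctor lists and $0$ on all other inputs. Switch the others to $1$ one at a time. Switch first the arcs that leave terminals, respecting the order at each terminal, and then the rest.

At the start, each input of value $L$ shares its gate with a dummy output of value at least $(1-\gamma)L$. All other outputs are at least $-c$. So \eqref{e:cons} gives $KLU\le\nu\gamma L+2\nu c$, and $U=O(\delta)$.

A switch does not decrease any output. By \eqref{e:cons}, it raises $U$ by at most $1/K\le\delta$.

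At the end, all inputs have value $L$, and all outputs are at most $L+c$. By \eqref{e:cons}, at most $2K(U+O(\delta))$ doctor lists have an output below $L/2$. These lists contain at most $4g'(U+O(\delta))$ gates. On a doctor list, a value below $L/2$ stays below $L/2$. So each gate on another doctor list has $u\ge L/2$ on both leaving arcs. Hence $U\ge1/2-4U-O(\delta)$, that is, $U\ge1/10-O(\delta)$.

Compute $\tilde y$ for all these input vectors in parallel, and fix one with $U=1/20+O(\delta)$.

\step{Step 3: a configuration.} Truncate each doctor list at its first arc with $\tilde y_e\le L/3$, if there is one. By Proposition \ref{p:approx}, find a configuration of the truncated circuit with at most $\delta K$ defects, and lift it to $b$. Apart from at most $\delta K$ defects, $b$ has some number $d$ of defects at truncation arcs, with $b_e=0$ and $\hat b_e=1$.

Apply Lemma \ref{l:ineq} (i) with $\theta=1/2$. Each of the $d$ defects contributes at least $L/7$ to the left side, and each other defect at least $-(L+c)$. Dividing by $KL$ gives
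\begin{equation}\label{e:key}
\frac d{7K}+\frac U2\le O(\delta)+\frac1{g'L}\sum_eu_e\hat b_e .
\end{equation}
The sum has $2g'$ terms, each at most $(1+\delta)L$. Therefore $d=O(K)$.

Let $S$ be the set of arcs of $B$ with $\hat b_e=1$, where a cut arc is represented by its first part. Add to $S$ the brokers that were set aside. The set $S$ is initial in $B$. At gates this holds by the definition of $\hat b$, and at terminals by the order of the switches.

\step{Step 4: both parts are smaller.} By \eqref{e:key}, at least $(1/40-O(\delta))g'$ arcs leaving gates have $\hat b_e=1$. They leave at least $(1/80-O(\delta))g'$ gates, of which at most $\nu\le\delta g$ are links. So at least $g/100$ gates of the piece have a leaving arc in $S$.

A gate whose lower arc has $u\ge L/4$ contributes at least $L/2$ to $\sum_eu_e$. So there are at most $(1/10+O(\delta))g'$ such gates. At least $(2/5-O(\delta))g'$ gates on doctor lists therefore have a lower arc with $u<L/4$. Such an arc lies at or after the truncation arc of its list, and it has $\hat b_e=0$ unless it is one of the at most $2\nu$ truncation arcs. So at least $g/100$ gates of the piece have a leaving arc outside $S$.

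\step{Step 5: $S$ is unbalanced at $O(K)$ non-terminals.} Call a gate or a link \emph{exceptional} if it is entered by a defect or by a cut arc. There are $O(K)$ exceptional vertices, and $S$ is balanced at every other gate of the piece.

At a link that is not exceptional, $S$ is balanced whenever the dummy input and the dummy output have the same value of $\hat b$. If the dummy input is on a doctor list, both values are $1$. If it is on a hospital list, the output is at most the input. So the only remaining case is a dummy hospital input equal to $1$ with a dummy output equal to $0$. Then $\partial S=-1$ at the link.

If this case occurs at all, then by the order of the switches $S$ contains every arc of $B$ that leaves a terminal. As many arcs of $B$ enter terminals as leave them. Hence the sum of $\partial S$ over terminals is at most $0$, and its sum over non-terminals is at least $0$. Only exceptional vertices contribute positive terms, each at most $2$. So the case occurs at $O(K)$ links.

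Let $R'$ consist of $R$ and the vertices at which $S$ is unbalanced. Then $S^-\cup S$ is initial in $\cN$ and balanced outside $R'$, so $(S,R')$ and $(B\setminus S,R')$ are pieces. By Step 4, each has at most $0.99g$ gates. Steps 2 and 3 take time $\Ot(\nu/K)$, and everything else takes one round.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $K=\lceil\sqrt n+C\rceil$. Start with the piece that consists of all arcs of $\cN$ and has the root as its only terminal. Apply Proposition \ref{p:split} recursively, treating the two parts in parallel, for as long as $g\ge C\nu$. The recursion has depth $O(\log m)$. Hence every piece has $|R|=O(K\log m)$ and $\nu=\Ot(n)$, and each level takes time $\Ot(\sqrt n)$.

A piece is unbalanced only at terminals, and $|\partial B(v)|\le2$ at each terminal other than the root. So $\iota(B)=O(|R|)=\Ot(\sqrt n)$. After suppression, a piece at a leaf of the recursion has $\Ot(n)$ arcs. Proposition \ref{p:merge} (ii) gives it a history with at most $2\iota(B)$ open trails in time $\Ot(\sqrt n)$.

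Now go back up the recursion. A history of $S$ followed by a history of $B\setminus S$ is a history of $B$ with $\Ot(\sqrt n)$ open trails. Proposition \ref{p:merge} (i) reduces their number to at most $2\iota(B)$ in time $\Ot(\sqrt n)$. Since $\cN$ is balanced, the final history is closed, and Proposition \ref{p:read} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hard}]
Deferred acceptance solves the problem in polynomial time. For hardness, take a monotone Boolean circuit with fan-in and fan-out at most two and no parallel wires. Evaluating such circuits is P-complete (Greenlaw et al., 1995). Add a wire from the output node to a new node.

Create a doctor for each node and a hospital for each wire. The hospital of a wire from $v$ to $v'$ has a first contract, with $v$, and a less preferred second contract, with $v'$. A doctor chooses every available second contract. She evaluates her node by treating an entering wire as true when its second contract is available. She rejects all first contracts if the value is true, and chooses all available ones otherwise. Because the nodes are monotone, this choice function is substitutable. It is consistent because rejected contracts do not affect the value.

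In a stable allocation each hospital signs a contract, since otherwise its second contract blocks. It signs the first exactly when that contract's doctor would choose it. By induction along the circuit, it signs the second exactly when its wire is true. So the stable allocation is unique, and the hospital of the added wire reveals the value of the circuit.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Allen-Zhu, Z., Y. Li, R. Oliveira and A. Wigderson (2017). Much faster algorithms for matrix scaling. \emph{FOCS}.
\item Blair, C. (1988). The lattice structure of the set of stable matchings with multiple partners. \emph{Mathematics of Operations Research} 13.
\item Blum, Y., A. Roth and U. Rothblum (1997). Vacancy chains and equilibration in senior-level labor markets. \emph{Journal of Economic Theory} 76.
\item Bonifacio, A., N. Gui\~naz\'u, N. Juarez, P. Neme and J. Oviedo (2022). The lattice of envy-free many-to-many matchings with contracts. arXiv preprint.
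\item Cechl\'arov\'a, K. and T. Fleiner (2005). On a generalization of the stable roommates problem. \emph{ACM Transactions on Algorithms} 1.
\item Chang, Y.-J. and K. Chatterjee (2026). A few shared random bits suffice for constant-round almost stable matching. arXiv:2608.24102.
\item Chen, C. and O. Mangasarian (1996). A class of smoothing functions for nonlinear and mixed complementarity problems. \emph{Computational Optimization and Applications} 5.
\item Cohen, M., A. Madry, D. Tsipras and A. Vladu (2017). Matrix scaling and balancing via box constrained Newton's method and interior point methods. \emph{FOCS}.
\item Cook, S., Y. Filmus and D. T. M. L\^e (2014). The complexity of the comparator circuit value problem. \emph{ACM Transactions on Computation Theory} 6.
\item Csanky, L. (1976). Fast parallel matrix inversion algorithms. \emph{SIAM Journal on Computing} 5.
\item Feder, T., N. Megiddo and S. Plotkin (2000). A sublinear parallel algorithm for stable matching. \emph{Theoretical Computer Science} 233.
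\item Flor\'een, P., P. Kaski, V. Polishchuk and J. Suomela (2010). Almost stable matchings by truncating the Gale--Shapley algorithm. \emph{Algorithmica} 58.
\item Greenlaw, R., H. J. Hoover and W. Ruzzo (1995). \emph{Limits to Parallel Computation}. Oxford University Press.
\item Gusfield, D. and R. Irving (1989). \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press.
\item Irving, R. and P. Leather (1986). The complexity of counting stable marriages. \emph{SIAM Journal on Computing} 15.
\item Mayr, E. and A. Subramanian (1992). The complexity of circuit value and network stability. \emph{Journal of Computer and System Sciences} 44.
\item Moore, C. and J. Machta (2000). Internal diffusion-limited aggregation: parallel algorithms and complexity. \emph{Journal of Statistical Physics} 99.
\item Ostrovsky, R. and W. Rosenbaum (2015). Fast distributed almost stable matchings. \emph{PODC}.
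\item Subramanian, A. (1994). A new approach to stable matching problems. \emph{SIAM Journal on Computing} 23.
\item Teo, C.-P. and J. Sethuraman (1998). The geometry of fractional stable matchings and its applications. \emph{Mathematics of Operations Research} 23.
\item Wilson, D. (1996). Generating random spanning trees more quickly than the cover time. \emph{STOC}.
\item Wu, Q. and A. Roth (2018). The lattice of envy-free matchings. \emph{Games and Economic Behavior} 109.
\end{list}

\end{document}
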